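# Exact spectral dimension for deterministic sparse potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the half-line discrete Schrödinger operator with barriers of height $v$ at the sites $\gamma^n$. Zlatoš proved that its spectral measures have fractional Hausdorff dimension when $v$ is small and $\gamma\ge\gamma_0v^{-2}$. We compute the dimension exactly for every boundary condition, for all integers $\gamma\ge2$ and in a range of couplings that grows with $\gamma$. We determine the threshold up to which all boundary conditions give fractional dimension. For almost every boundary condition we obtain the exact dimension and the transition to dense point spectrum for all $v\ne0$ and $\gamma>1$.

## 1. Introduction

Let $2\le x_1<x_2<\cdots$ be integers and let $v\ne0$ be real. Put $V(x_n)=v$, and $V=0$ elsewhere. For $\phi\in(-\frac\pi2,\frac\pi2]$ consider
$$(H_\phi u)(x)=u(x+1)+u(x-1)+V(x)u(x)\quad(x\ge1),\qquad u(0)\cos\phi+u(1)\sin\phi=0 .$$
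Let $\mu_\phi$ be the spectral measure of $\delta_1$. For $\phi=\pi/2$ the operator acts on $\ell^2(\{2,3,\dots\})$ and we use $\delta_2$.

The *local dimension* of a measure $\mu$ at $E$ is
$$\lim_{r\to0}\frac{\log\mu([E-r,E+r])}{\log r}.$$
As in [Z], $\mu$ has *fractional dimension* in $J$ if, for some $\alpha>0$, the restriction $\mu|_J$ is continuous with respect to $\alpha$-dimensional Hausdorff measure and singular with respect to $(1-\alpha)$-dimensional Hausdorff measure. This holds if the lower limit of the above quotient lies in $(\alpha,1-\alpha)$ for $\mu$-a.e. $E\in J$.

For $E\in(-2,2)$ put
$$b=b(E)=\frac{v}{\sqrt{4-E^2}},\qquad \lambda_b=\log(1+b^2),\qquad q_b=\big(|b|+\sqrt{1+b^2}\big)^2,$$
$$d(E)=1-\frac{\lambda_{b(E)}}{\log\gamma}=1-\frac{\log\big(1+\frac{v^2}{4-E^2}\big)}{\log\gamma}.$$

### Previous results

For $x_n=\gamma^n$ and a compact interval $J\subset(-2,2)$, the main theorem of Zlatoš [Z] gives fractional dimension in $J$ for every $\phi$, provided that $|v|<v_0(J)$ and $\gamma\ge\gamma_0(J)v^{-2}$. For a.e. $\phi$, small $v$ and large $\gamma$, he confines the dimension to a short interval around $d(E)$. He obtains the exact value $d(E)$, and dense point spectrum where $d(E)<0$, after moving the barriers randomly. That result holds for almost every realization and almost every $\phi$.

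Marchetti, Wreszinski, Guidi and Angelo [MWGA] studied an off-diagonal version of the model. They obtained a spectral transition under the unproved hypothesis that the Prüfer angles are uniformly distributed. For that model, Carvalho, Marchetti and Wreszinski determined the dimension for a.e. $\phi$ to any prescribed accuracy, once the sparseness parameter is large enough [CMW1]. They also proved the sharp transition for random positions [CMW2]. Section 2.3 of [CMW2] explains why these methods leave the deterministic case open.

### New results

**Theorem 1 (exact dimension for every boundary condition).** *There is an absolute constant $b_0>0$ with the following property. Let $\gamma\ge2$ be an integer, $x_n=\gamma^n$ and $v\neq0$. Let $\mathcal R$ be the set of $E\in(-2,2)$ for which $b=b(E)$ satisfies*
$$5q_b^7\le\gamma\qquad\text{or}\qquad |b|\le b_0. \tag{H}$$
*Then for every $\phi$, the local dimension of $\mu_\phi$ exists and equals $d(E)$ at $\mu_\phi$-a.e. $E\in\mathcal R$.*

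In particular, the condition $\gamma\ge\gamma_0v^{-2}$ can be dropped from the main theorem of [Z], and its conclusion can be replaced by an exact formula. Condition (H) holds whenever $|b|\le c\gamma^{1/14}$, with $c>0$ absolute, so $v$ need not be small.

In the example $v=1/10$, $\gamma=10^6$ of [Z], the dimension is exactly $d(E)$ on $[-1.997,1.997]$ for every $\phi$. Theorem 1 also applies to the whole-line operator with $V(1-x)=V(x)$, which is unitarily equivalent to $H_{\pi/4}\oplus H_{-\pi/4}$.

To state the threshold for fractional dimension, put
$$A_b=\begin{pmatrix}1+ib&-ib\\ ib&1-ib\end{pmatrix},\qquad R_y=\begin{pmatrix}e^{iy}&0\\0&1\end{pmatrix},$$
$$\mathcal A_N(b,y)=R_{\gamma^{N-1}y}A_b\cdots R_{\gamma y}A_bR_yA_b,\qquad q_b^*=\lim_{N\to\infty}\max_y\|\mathcal A_N(b,y)\|^{2/N}.$$
The limit exists by submultiplicativity, and $q_b^*\le\|A_b\|^2=q_b$.

**Theorem 2 (the threshold).** *Let $\gamma\ge2$ be an integer, $x_n=\gamma^n$ and $v\ne0$. Let $J\subset(-2,2)$ be a compact interval of positive length.*

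*(a) If $q^*_{b(E)}<\gamma$ for all $E\in J$, then every $\mu_\phi$ has fractional dimension in $J$.*

*(b) If $q^*_{b(E)}>\gamma$ for some $E\in J$, then some $H_\phi$ has an eigenvalue in $J$. The conclusion of (a) then fails.*

*(c) We have $q_b^*<\gamma$ if $4(1+b^2)<(\gamma+1)^2/\gamma$. We have $q_b^*>\gamma$ if $4(1+b^2)\cos^2\frac{\pi}{2(\gamma-1)}>(\gamma+1)^2/\gamma$.*

Thus the threshold lies at $4b^2=\gamma-2+O(1/\gamma)$.

**Theorem 3 (all parameters).** *Let $\gamma>1$ be real, let $v\ne0$, and suppose that $C^{-1}\gamma^n\le x_{n+1}-x_n\le C\gamma^n$ for some $C$ and all $n$. Then every $\mu_\phi$ is singular on $(-2,2)$. For a.e. $\phi$:*

- *On $\{d>0\}$, $\mu_\phi$ is singular continuous and has local dimension $d(E)$ at $\mu_\phi$-a.e. $E$.*
- *On $\{d\le0\}$, $\mu_\phi$ is pure point, and the eigenvalues are dense in $\{d<0\}$.*

This covers $x_n=\gamma^n$, as well as every realization of the random model of [Z].

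Two cases remain undecided. One is the borderline $q_b^*=\gamma$ in Theorem 2. The other is whether Theorem 1 extends to the whole region $q_b^*<\gamma$.

### Methods

The Prüfer variables are those of [KLS]. Theorem 3 uses a version, local in the energy, of Herman's argument [H, AB]. For Theorems 1 and 2 we treat $\mu_\phi$ like a Riesz product, in the spirit of [P]. Spectral averaging is unavailable for a fixed $\phi$, so Theorem 1 requires a law of large numbers with respect to the singular measure $\mu_\phi$ itself. We obtain it by combining Tsujii's transversality method [T1, T2] with the conformal invariance of the Dirichlet integral.

Constants $C,c>0$ may depend on $v$, $(x_n)$, $\phi$ and the compact energy interval under discussion. We write $X\asymp Y$ if $cY\le X\le CY$.

## 2. Prüfer variables

Write $E=2\cos k$ with $k\in(0,\pi)$, so that $b=v/(2\sin k)$. From now on we regard $b$ and $\lambda=\lambda_b$ as functions of $k$. We also transport measures on $(-2,2)$ to $(0,\pi)$, which preserves local dimensions. Put $L_n=x_{n+1}-x_n$.

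For a solution $u$ of the eigenvalue equation define
$$Z_n=e^{ik}u(x_n)-u(x_n-1),\qquad Z_n^\#=e^{-ik}u(x_n)-u(x_n-1).$$
The equation can be written as
$$u(x+1)-e^{\mp ik}u(x)=e^{\pm ik}u(x)-u(x-1)-V(x)u(x).$$
Since $-vu(x_n)=ib(Z_n-Z_n^\#)$, it follows that
$$\binom{Z_{n+1}}{Z^\#_{n+1}}=\begin{pmatrix}e^{iL_nk}&0\\0&e^{-iL_nk}\end{pmatrix}A_b\binom{Z_n}{Z_n^\#}. \tag{2.1}$$
This also holds for complex $k$.

Let $B_{j,l}$ be the matrix taking $(Z_j,Z_j^\#)$ to $(Z_l,Z_l^\#)$, and let $a_{j,l}$ be its lower right entry. For real $k$ we have $B_{j,l}\in SU(1,1)$, so
$$1\le|a_{j,l}|\le\|B_{j,l}\|\le2|a_{j,l}|. \tag{2.2}$$

If $k$ and $u$ are real, then $Z_n^\#=\overline{Z_n}$, and $u(x)=\operatorname{Im}(e^{i(x-x_n)k}Z_n)/\sin k$ for $x_{n-1}\le x\le x_n$. Hence, when $L_{n-1}\ge2$,
$$\sum_{x_{n-1}\le x<x_n}u(x)^2\asymp L_{n-1}|Z_n|^2. \tag{2.3}$$

Let $M_b$ be the Möbius automorphism of the unit disc defined by $A_b$. Its inverse is $M_{-b}$. Write $M_b(e^{i\theta})=e^{if_b(\theta)}$, with $f_b$ smooth and $f_b(0)=0$, and put
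$$P_b(\theta)=f_b'(\theta)=|1-ib+ibe^{i\theta}|^{-2}\in[q_b^{-1},q_b].$$

Let $u_\phi$ be the solution satisfying the boundary condition, normalized by $u_\phi(1)=1$, or by $u_\phi(2)=1$ if $\phi=\pi/2$. Its values are the orthonormal polynomials of $\mu_\phi$. For this solution put $w_n=|Z_n|^{-2}$ and $e^{i\theta_n}=Z_n/\overline{Z_n}$. By (2.1), we can choose the $\theta_n$ smooth in $k$ so that
$$\theta_{n+1}=f_b(\theta_n)+2L_nk,\qquad w_{n+1}=P_b(\theta_n)w_n. \tag{2.4}$$

Let $\mu^{(n)}$ be the spectral measure of the operator with boundary condition $\phi$ and barriers at $x_1,\dots,x_{n-1}$ only. The standard formula for finitely supported potentials (see [KR]) reads
$$d\mu^{(n)}=\tfrac2\pi\sin^2k\;w_n(k)\,dk\quad\text{on }(0,\pi). \tag{2.5}$$

## 3. Proof of Theorem 3

In this section $L_n\asymp\gamma^n$, and $I\subset(0,\pi)$ is a compact interval.

**Lemma 3.1.** *For every interval $Q\subset I$ and all $l>j\ge1$,*
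$$\Big|\int_Q\big(\log|a_{j,l}|^2-(l-j)\lambda\big)\,dk\Big|\le C\gamma^{-j}.$$
*For $j\ge2$ the same bound holds with $w_j/w_l$ in place of $|a_{j,l}|^2$.*

*Proof.* For the first claim let $u$ be the solution with $u(x_j)=1$ and $u(x_j-1)=e^{ik}$, so that $Z_j=0$. For the second let $u=u_\phi$. Put
$$\zeta_n=Z_n/Z_n^\#,\qquad h_n=1-ib+ib\zeta_n .$$
By (2.1), in both cases the integrand equals $\sum_{n=j}^{l-1}\log|h_n/(1-ib)|^2$.

Let $\Omega=\{\operatorname{Re}k\in I,\ 0<\operatorname{Im}k\le1\}$. On $\Omega$ we have $\operatorname{Im}E<0$, $\operatorname{Im}e^{ik}>0$ and $\operatorname{Im}e^{-ik}\le-c$. The ratio $r(x)=u(x-1)/u(x)$ satisfies
$$r(x+1)=\frac1{E-V(x)-r(x)},$$
and its initial value has nonnegative imaginary part. So $r(x)$ is analytic, with $\operatorname{Im}r(x)\ge0$, at all later sites.

With $r_n=r(x_n)$ we have
$$\zeta_n=\frac{e^{ik}-r_n}{e^{-ik}-r_n},\qquad h_n=\frac{e^{-ik}-v-r_n}{e^{-ik}-r_n}.$$
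The numerator and denominator of $h_n$ have imaginary part at most $-c$. Therefore $\zeta_n$, $h_n$ and $1/h_n$ are uniformly bounded on $\Omega$, and $h_n\notin(-\infty,0]$. The same formula with $e^{ik}$ in place of $r_n$ shows that $1-ib$ stays in a compact subset of $\mathbb C\setminus(-\infty,0]$. Hence
$$\ell_n=\operatorname{Log}h_n-\operatorname{Log}(1-ib)$$
is analytic on $\Omega$ and satisfies $|\ell_n|\le C|\zeta_n|$.

By (2.1),
$$\zeta_{n+1}=e^{2iL_nk}\,\frac{(1+ib)\zeta_n-ib}{h_n}.$$
Together with $\zeta_j=0$ in the first case, this gives $|\ell_n(k)|\le Ce^{-c\gamma^n\operatorname{Im}k}$ for all $n\ge j$. Cauchy's theorem on the rectangle $Q+i[\delta,1]$ now gives $|\int_{Q+i\delta}\ell_n|\le C\gamma^{-n}$. Take real parts, let $\delta\to0$, and sum over $n$. ∎

**Proposition 3.2.** *For Lebesgue-a.e. $k$, we have $\frac1n\log\|B_{1,n}\|^2\to\lambda(k)$.*

*Proof.* Fix an integer $K\ge1$. For $j\in\{1,K+1,\dots,K^2-K+1\}$ put
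$$Y_j=\log|a_{j,j+K}|^2-K\lambda.$$
By (2.1) and (2.2), $|Y_j|\le CK$ and $|Y_j'|\le C^K\gamma^j$ on $I$. By Lemma 3.1, $Y_l$ has a primitive of size $O(\gamma^{-l})$. Integration by parts gives
$$\Big|\int_IY_jY_l\Big|\le C^K\gamma^{j-l}\qquad(j\le l).$$
This is at most $1$ once $(l-j)/K$ exceeds a constant independent of $K$. The remaining $O(K)$ pairs contribute $O(K^2)$ each. Thus $\int_I(\sum_jY_j)^2\le CK^3$.

Let $S_n=\log|a_{1,n+1}|^2-n\lambda$. Submultiplicativity and (2.2) give
$$S_{K^2}\le\sum_jY_j+K\log4.$$
So the positive part of $S_{K^2}$ has integral $O(K^{3/2})$. Since $|\int_IS_{K^2}|\le C$ by Lemma 3.1, we conclude that
$$\int_I|S_{K^2}|\le CK^{3/2}.$$

Taking $K=i^4$ and summing over $i$ shows that $S_{i^8}/i^8\to0$ a.e. on $I$. Now use (2.2) and the fact that $\log\|B_{1,n}\|$ has bounded increments. ∎

We use four standard results. Write $\|u\|_L^2=\sum_{x=1}^Lu(x)^2$, interpolated linearly in $L$.

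1. **Ruelle's theorem** ([R]; see [LS, §8]). Suppose that the products of a bounded sequence in $SL(2,\mathbb R)$ have norms $e^{\chi n+o(n)}$ with $\chi>0$. Then the nonzero vectors on one line have exponent $-\chi$, and all vectors off that line have exponent $\chi$.
2. **Subordinacy** [KP, JL]. The absolutely continuous part of $\mu_\phi$ is carried by the energies with no subordinate solution. The singular part is carried by the energies where $u_\phi$ is subordinate.
3. **Spectral averaging** [Si]. A Lebesgue-null set is $\mu_\phi$-null for a.e. $\phi$.
4. **The Jitomirskaya–Last inequality** [JL, Theorem 1.1]. Let $\phi\ne\pi/2$ and $m(z)=\int(t-z)^{-1}d\mu_\phi(t)$. Let $\tilde u$ be the solution with $\tilde u(0)=1$ and $\tilde u(1)=0$. Then $|m(E+i\varepsilon)|\asymp\|\tilde u\|_L/\|u_\phi\|_L$, where $L$ is defined by $2\varepsilon\|u_\phi\|_L\|\tilde u\|_L=1$.

*Proof of Theorem 3.* Let $E$ be an energy at which Proposition 3.2 holds, and put $\beta=1-d(E)>0$. On real solutions, (2.1) is an area-preserving real-linear map $Z_n\mapsto Z_{n+1}$. By Ruelle's theorem and (2.3), there is a real solution $u_-$ with
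$$\|u_-\|_L^2=L^{\max(1-\beta,0)+o(1)},$$
and $u_-\in\ell^2$ if $\beta>1$. Every independent real solution satisfies $\|u\|_L^2=L^{1+\beta+o(1)}$.

Thus a subordinate solution exists for Lebesgue-a.e. $E$, and every $\mu_\phi$ is singular on $(-2,2)$. For a.e. $\phi$, results 2 and 3 show that $\mu_\phi|_{(-2,2)}$ is carried by energies as above at which $\beta\ne1$ and $u_\phi$ is a multiple of $u_-$.

Those with $\beta>1$ are eigenvalues. They are dense in $\{d<0\}$, because the arbitrarily long gaps between barriers force $[-2,2]\subset\operatorname{supp}\mu_\phi$.

At those with $\beta<1$, result 4 gives $|m(E+i\varepsilon)|=\varepsilon^{-\beta+o(1)}$. Put $F(r)=\mu_\phi([E-r,E+r])$. Then
$$F(r)\le2r\operatorname{Im}m(E+ir)\le r^{1-\beta+o(1)}.$$
A dyadic decomposition gives $\int_{|t-E|>r}|t-E|^{-1}d\mu_\phi(t)\le r^{-\beta+o(1)}$. Consequently, for each $\delta>0$,
$$r^{-(1+\delta)\beta+o(1)}=|m(E+ir^{1+\delta})|\le r^{-1-\delta}F(r)+r^{-\beta+o(1)}.$$
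Hence $F(r)\ge r^{(1+\delta)(1-\beta)+o(1)}$. Since $\delta$ is arbitrary, the local dimension is $1-\beta=d(E)>0$. In particular $E$ is not an atom. ∎

## 4. The measure at small scales, and Theorem 2

From now on $\gamma\ge2$ is an integer and $x_n=\gamma^n$. We fix $\phi$ and write $\mu=\mu_\phi$.

Put $y_n=2L_nk=2(\gamma-1)\gamma^nk$. On $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ define
$$T_b(y,\theta)=(\gamma y,\ f_b(\theta)+y),\qquad W_N^b=\prod_{j=0}^{N-1}P_b\circ T_b^j,$$
where $P_b$ is viewed as a function of the second coordinate. Then (2.4) says that, with $b=b(k)$,
$$(y_{n+N},\theta_{n+N})=T_b^N(y_n,\theta_n),\qquad w_{n+N}=w_n\,W^b_N(y_n,\theta_n). \tag{4.1}$$
Since $|\det\mathcal A_N|=1$, we also have
$$W_N^b(y,\theta)=2\,\Big\|\mathcal A_N(b,y)\binom{e^{i\theta}}{1}\Big\|^{-2},\qquad (W_N^b)^{\pm1}\le\|\mathcal A_N(b,y)\|^2. \tag{4.2}$$

Let $\mathcal D_n$ be the partition of $(0,\pi)$ into the *cells* $\{k:2\pi j\le y_n(k)<2\pi(j+1)\}$. Each cell has length $\asymp\gamma^{-n}$ and is the union of $\gamma$ cells of $\mathcal D_{n+1}$. Let $\Delta_n(k)$ be the mass that $\mu-\mu^{(n)}$ gives to the energy half-line $[2\cos k,\infty)$.

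**Lemma 4.1.** *Suppose that $q^*_{b(k_0)}<\gamma$. There are an open interval $I\ni k_0$, a number $q_1\in(1,\gamma)$ and an index $n_0$ such that the following hold on $I$ for $l\ge n\ge n_0$.*

*(a) $(w_l/w_n)^{\pm1}\le Cq_1^{l-n}$.*

*(b) $\theta_n'\asymp\gamma^n$ and $|(\log w_n)'|\le C\gamma^n$.*

*(c) $|\Delta_n|\le C\gamma^{-n}w_n$.*

*(d) $\mu(Q)\asymp\gamma^{-n}w_n(k)$ whenever $k\in Q\in\mathcal D_n$ and $Q\subset I$.*

*Proof.* For some $N$ and some $q_1\in(1,\gamma)$ we have $\max_y\|\mathcal A_N(b,y)\|^2<q_1^N$ at $b=b(k_0)$. This persists for nearby $b$. Submultiplicativity, (4.1) and (4.2) give (a) for all $l\ge n\ge1$.

Differentiating (2.4) gives $\theta_{n+1}'=P_b(\theta_n)\theta_n'+2L_n+O(1)$. Therefore
$$\theta_n'=\sum_{j=1}^{n-1}2L_j\frac{w_n}{w_{j+1}}+O(q_1^n).$$
By (a), the sum lies between $2L_{n-1}$ and $C\gamma^n$. Also $|(\log w_n)'|\le C+C\sum_{j<n}(1+|\theta_j'|)$. This proves (b).

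Let $E_1<E_2<\cdots$ be the zeros of the polynomial $u_\phi(x_n,\cdot)$, and put
$$c_i=\Big(\sum_{1\le x<x_n}u_\phi(x,E_i)^2\Big)^{-1}.$$
The measures $\mu$ and $\mu^{(n)}$ share the orthonormal polynomials $u_\phi(x,\cdot)$ for $x\le x_n$. So both satisfy the Chebyshev–Markov–Stieltjes inequalities [Sz, §3.41]:
$$\nu((-\infty,E_i])\le c_1+\dots+c_i\le\nu((-\infty,E_{i+1})),\qquad\nu\in\{\mu,\mu^{(n)}\}.$$
It follows that their distribution functions differ by at most $c_i+c_{i+1}$ on $[E_i,E_{i+1}]$, and that
$$\mu([E_i,E_{i+1}])\le c_i+c_{i+1},\qquad \mu((E_{i-1},E_{i+1}))\ge c_i. \tag{4.3}$$

In $I$, the zeros are the points where $\theta_n\in2\pi\mathbb Z$. By (b) their spacing is $\asymp\gamma^{-n}$, and $w_n$ changes by a bounded factor over such distances. By (2.3) and (a), at each of these zeros
$$c_i^{-1}\asymp\sum_{j\le n}\gamma^j/w_j\asymp\gamma^n/w_n.$$
After shrinking $I$, this gives (c) and the upper bound in (d).

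For the lower bound, choose a fixed $p$ such that every cell of $\mathcal D_n$ in $I$ contains three consecutive zeros of $u_\phi(x_{n+p},\cdot)$. Then apply (4.3) at level $n+p$, together with (a). ∎

Parts (b) and (d) imply that, for $k\in I$ and $r\asymp\gamma^{-n}$,
$$\frac{\log\mu([k-r,k+r])}{\log r}=1-\frac{\log w_n(k)}{n\log\gamma}+o(1). \tag{4.4}$$

*Proof of Theorem 2(a).* By compactness it suffices to work on an interval $I$ given by Lemma 4.1. By Lemma 4.1(a) and (4.4), the lower local dimension is at least $1-\log q_1/\log\gamma>0$ at every point of $I$.

Let $Q\in\mathcal D_n$ lie in $I$, with $n\ge n_0$. For each of its $\gamma^N$ subcells $Q'\in\mathcal D_{n+N}$ put
$$p(Q')=\gamma^N\mu(Q')/\mu(Q).$$
These numbers have arithmetic mean $1$. On $Q'$ we have $p(Q')\asymp w_{n+N}/w_n$, with constants independent of $N$. By Lemma 3.1, the mean of $\log p$ is at most $C-N\inf_I\lambda$. Fix $N$ so that this is at most $-1$.

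The vector $p$ then stays a fixed distance from $(1,\dots,1)$. By strict convexity of $t\log t$, the mean of $p\log p$ is at least some $\delta>0$ independent of $Q$. This mean is the conditional $\mu$-expectation of $\log p$ given $Q$.

The variables $\log p$ are bounded. Apply the strong law for bounded martingale differences along the levels $n,n+N,n+2N,\dots$. With Lemma 4.1(d), it gives
$$\liminf_{l\to\infty}\frac{\log w_l}{l}\ge\frac\delta N\qquad\mu\text{-a.e. on }I.$$
By (4.4), the upper local dimension is at most $1-\delta/(N\log\gamma)$ at $\mu$-a.e. point of $I$. ∎

*Proof of Theorem 2(b).* We use the following consequence of Kalinin's theorem [K, Theorem 1.3]. Suppose that a Hölder cocycle of invertible matrices over a full shift has spectral radius at most $e^{\chi N}$ on every periodic orbit of period $N$. Then its $n$-step norms are $O(e^{(\chi+\varepsilon)n})$, uniformly, for every $\varepsilon>0$.

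Let $k_0$ correspond to an energy in $J$ with $q^*_{b(k_0)}>\gamma$, and code $y/2\pi$ by its digits in base $\gamma$. Kalinin's theorem yields $N$ and $y$ such that $\gamma^Ny\equiv y\pmod{2\pi}$ and $\mathcal A_N(b(k_0),y)$ has spectral radius greater than $\gamma^{N/2}$. The inequality persists for $k$ near $k_0$.

The points $k$ with $y_n(k)\equiv y\pmod{2\pi}$ for some $n$ are dense. Choose one near $k_0$ with $2\cos k\in J$. The matrices $B_{n+jN,n+(j+1)N}\in SU(1,1)$, $j\ge0$, then agree up to sign and have spectral radius $\varrho>\gamma^{N/2}$. Their contracting eigenvector gives a real solution with $|Z_{n+jN}|=\varrho^{-j}|Z_n|$. This solution is in $\ell^2$ by (2.3). Being real, it satisfies some boundary condition. ∎

*Proof of Theorem 2(c).* The first claim follows from $q_b^*\le q_b$ and $q_b+2+q_b^{-1}=4(1+b^2)$.

For the second, note that $\mathcal A_N=\mathcal A_1^N$ at the points $y=2\pi j/(\gamma-1)$. The matrix $e^{-iy/2}\mathcal A_1$ has determinant $1$ and trace $2\operatorname{Re}(e^{iy/2}(1+ib))$. For a suitable $j$ this trace has modulus at least
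$$2\sqrt{1+b^2}\,\cos\frac\pi{2(\gamma-1)}>\gamma^{1/2}+\gamma^{-1/2}.$$
So the spectral radius of $\mathcal A_1$ exceeds $\gamma^{1/2}$. ∎

## 5. Equidistribution for the torus map

In this section $b\ne0$ is a fixed number satisfying (H), and we drop it from $T$, $P$, $W_N$, $q$ and $\lambda$. Constants may depend on $b$ and $\gamma$. Integrals over $\mathbb T^2$ use normalized Lebesgue measure. Define
$$\mathcal LF(z)=\frac1\gamma\sum_{Tz'=z}F(z').$$
This operator is bounded on $L^2$ and on the Sobolev space $H^1$. Since
$$DT=\begin{pmatrix}\gamma&0\\1&P\end{pmatrix},$$
the map $T^N$ has Jacobian $\gamma^NW_N$. Hence
$$\int(\mathcal L^NF)\,G=\int F\,W_N\,(G\circ T^N). \tag{5.1}$$

The first lemma identifies the constant in the dimension formula.

**Lemma 5.1.** *For every $K\ge1$, $\int(\log P-\lambda)W_K=0$.*

*Proof.* In the variables $\omega=e^{-iy}$ and $\zeta=e^{i\theta}$,
$$\mathcal LF(\omega,\zeta)=\frac1\gamma\sum_{\eta^\gamma=\omega}F\big(\eta,M_{-b}(\eta\zeta)\big).$$
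So $\mathcal L$ preserves the functions that are holomorphic in the bidisc and continuous on its closure. For such $F$ we have $\mathcal LF(0,\zeta)=F(0,M_{-b}(0))$. By (5.1) and the mean value property,
$$\int FW_K=\mathcal L^KF(0,0)=F\Big(0,\frac{ib}{1+ib}\Big).$$
Take $F=-2\log(1-ib+ib\zeta)-\lambda$. On the torus its real part is $\log P-\lambda$. At $\zeta=ib/(1+ib)$ we have $1-ib+ib\zeta=1/(1+ib)$, so $\operatorname{Re}F=0$ there. ∎

### Transversality

Define
$$\Theta_p=\sup_{z\in\mathbb T^2,\ \xi\in\mathbb R^2\setminus\{0\}}\ \gamma^{-p}\sum_{T^pz'=z}\frac{W_p(z')\,|\xi|^2}{|DT^p(z')^t\xi|^2}.$$

**Lemma 5.2.** *If the absolute constant $b_0$ is small enough, then (H) implies $q^{3p}\Theta_p\to0$ as $p\to\infty$.*

*Proof.* For small $b_0$, (H) implies $q^2<\gamma$ and $1.1q<\gamma$.

Fix $z_0$ and $\xi_0\ne0$. Choose $z_l=(y_l,\theta_l)$ successively, uniformly among the $\gamma$ preimages of $z_{l-1}$. In this proof the indices refer to this backward orbit. Put
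$$D_l=P(\theta_l),\qquad \xi_l=DT(z_l)^t\xi_{l-1}.$$
Then $\Theta_p=\sup\mathbb E\big[D_1\cdots D_p\,|\xi_0|^2/|\xi_p|^2\big]$. The slope $\sigma_l\in\mathbb R\cup\{\infty\}$ of the line $\xi_l^\perp$ satisfies
$$\gamma\sigma_{l-1}=1+D_l\sigma_l. \tag{5.2}$$
Since $D_l=1/P_{-b}(\theta_{l-1}-y_l)$, there is a constant $\alpha_*$ such that
$$D_l=c_b+s_b\cos\alpha_l,\qquad \alpha_l=\theta_{l-1}-y_l-\alpha_*,\qquad c_b\pm s_b=q^{\pm1}. \tag{5.3}$$

Parametrize slopes by $1/\sigma=\gamma-c_b-s_bt$. Let $\Sigma$ and $\Sigma'$ be the compact intervals of positive slopes given by $|t|\le1$ and $|t|\le1.1$. Thus
$$\Sigma=\Big[\frac1{\gamma-q^{-1}},\frac1{\gamma-q}\Big].$$
If $\sigma\in\Sigma$, then $DT$ maps $(1,\sigma)$ to $\gamma(1,\tilde\sigma)$, where $\tilde\sigma=(1+P\sigma)/\gamma\in\Sigma$.

Say that the orbit *survives to time $l$* if $\sigma_0,\dots,\sigma_l\in\Sigma'$. Put
$$\nu_l=\sup_{z_0,\xi_0}\mathbb E\big[\mathbf 1_{\{\text{survival to time }l\}}\,(D_1\cdots D_l)^{-1}\big].$$
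By the Markov property, $\nu_{l+l'}\le\nu_l\nu_{l'}$.

The second coordinate of $\xi_l$ is $D_1\cdots D_l$ times that of $\xi_0$. So $\sigma_0\in\Sigma'$ implies $|\xi_l|\ge cD_1\cdots D_l|\xi_0|$.

If $\sigma_l\notin\Sigma'$, then $|\xi_l\cdot(1,\sigma)|\ge c|\xi_l|$ for all $\sigma\in\Sigma$. Pairing $\xi_p$ with a vector of slope in $\Sigma$ then shows that $|\xi_p|\ge c\gamma^{p-l}|\xi_l|$ for $p\ge l$.

Decomposing according to the last time of survival, we obtain
$$\Theta_p\le C\sum_{l=0}^p\nu_l\,(q/\gamma^2)^{p-l}.$$
Since $q^4<\gamma^2$, it suffices to find one $l\ge1$ with $q^{3l}\nu_l<1$.

*Case 1: $5q^7\le\gamma$.* We take $l=1$. Suppose that some preimage survives. Let $D$ be the least value of $D_1$ among the survivors, and put $h=\gamma\sigma_0-1$.

By (5.2), $D_1=h/\sigma_1$, so $0<h\le D/(\gamma-1.1q)$. Moreover, by (5.3), all survivors have $\cos\alpha_1$ in one interval of length $2.2h$.

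On $[0,\pi]$ we have $|\cos\alpha-\cos\alpha'|\ge2|\alpha-\alpha'|^2/\pi^2$. So the surviving $\alpha_1$ lie in two arcs, each of length at most $\pi\sqrt{1.1h}$. The $\gamma$ possible values of $\alpha_1$ are equally spaced, so at most $2+\gamma\sqrt{1.1h}$ survive. Using $D\ge1/q$, we get
$$q^3\nu_1\le\frac{2q^4}\gamma+\sqrt{\frac{1.1\,q^7}{\gamma-1.1q}}\le\frac25+\sqrt{\frac{1.1}{3.9}}<1.$$

*Case 2: $|b|\le b_0$.* We require $5q_{b_0}^7\le6$, so that Case 1 covers $\gamma\ge6$. For $2\le\gamma\le5$ we take $l=3$. The $O(|b|)$ terms below have absolute constants.

On a surviving orbit, (5.2) in the parameter $t$ reads
$$t_{l-1}=\frac{(\gamma-c_b)\cos\alpha_l+c_bt_l}{\gamma+s_b(\cos\alpha_l-t_l)}=\frac{(\gamma-1)\cos\alpha_l+t_l}\gamma+O(|b|).$$
Since $f_b(\theta)=\theta+O(|b|)$, for $l\le3$ we have $\alpha_l=\tilde\alpha_l+O(|b|)$, where
$$\tilde\alpha_l=\theta_0-\alpha_*-y_1-\dots-y_l.$$
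Survival to time $3$ therefore implies
$$|X-t_0|\le1.1\gamma^{-3}+O(|b|),\qquad X=(\gamma-1)\sum_{l=1}^3\gamma^{-l}\cos\tilde\alpha_l. \tag{5.4}$$

The variables $\cos\tilde\alpha_l$ are martingale differences. Also $\mathbb E\cos2\tilde\alpha_2=0$. For $\gamma\ge3$ this follows by averaging over $y_2$. For $\gamma=2$ we have $2\tilde\alpha_2\equiv2\theta_0-2\alpha_*-y_0-y_1$, and it follows by averaging over $y_1$. Thus
$$\operatorname{Var}X\ge\tfrac12(\gamma-1)^2\gamma^{-4}\ge2\gamma^{-6}.$$

As $\sqrt2>1.1$, for small $b_0$ the bound (5.4) fails on at least one of the $\gamma^3$ orbits. Hence $q^9\nu_3\le(1-\gamma^{-3})q^{12}$, which is less than $1$ for small $b_0$. ∎

### A Lasota–Yorke inequality

**Lemma 5.3.** *There is $\kappa\in(0,q^{-3/2})$ such that, for all $F\in H^1$ and all $N$,*
$$\|\mathcal L^NF\|_{H^1}\le C\kappa^N\|F\|_{H^1}+C\max_{0\le j\le N}\|\mathcal L^jF\|_{L^1}.$$

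*Proof.* Fix $p$. Take smooth real functions $\chi_i$ with $\sum_i\chi_i^2=1$, supported in small discs with centres $z_i$. On the $i$-th disc let $S_a$, $1\le a\le\gamma^p$, be the inverse branches of $T^p$. Put
$$F_a=\chi_i\,(F\circ S_a),\qquad J_a=(DT^p\circ S_a)^t,\qquad \omega_a=W_p\circ S_a .$$
View $F_a$ as a compactly supported function on $\mathbb R^2$. By Cauchy–Schwarz and the definition of $\Theta_p$,
$$|\xi|^2\Big|\gamma^{-p}\sum_a\widehat{F_a}(\xi)\Big|^2\le\Theta_p\sum_a\frac{|J_a(z_i)\xi|^2}{\gamma^p\omega_a(z_i)}\,|\widehat{F_a}(\xi)|^2 .$$

Apply Plancherel's theorem. If the discs are small enough, replacing $z_i$ by the variable point costs a factor of at most $2$. Therefore
$$\|\nabla(\chi_i\mathcal L^pF)\|_2^2\le2\Theta_p\sum_a\int\frac{|J_a\nabla F_a|^2}{\gamma^p\omega_a}.$$
Here $J_a\nabla(F\circ S_a)=(\nabla F)\circ S_a$, and $(\gamma^p\omega_a)^{-1}$ is the Jacobian of $S_a$. Also $\sum_i|\nabla(\chi_ig)|^2\ge|\nabla g|^2$ for every $g$. Summing over $i$ gives
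$$\|\nabla\mathcal L^pF\|_2^2\le4\Theta_p\|\nabla F\|_2^2+C_p\|F\|_2^2.$$

Splitting the Fourier series into low and high frequencies gives $\|F\|_2\le\varepsilon\|\nabla F\|_2+C_\varepsilon\|F\|_1$ for every $\varepsilon>0$. Hence
$$\|\nabla\mathcal L^pF\|_2\le3\sqrt{\Theta_p}\,\|\nabla F\|_2+C_p'\|F\|_1.$$
By Lemma 5.2 we can choose $p$ with $\kappa^p:=3\sqrt{\Theta_p}<q^{-3p/2}$. Iterating the last inequality proves the lemma. ∎

### A Liouville theorem

**Lemma 5.4.** *Let $(\Phi_j)_{j\ge0}$ be bounded in $H^1$, with $\mathcal L\Phi_{j+1}=\Phi_j$ for all $j$. Then $\Phi_0$ is constant.*

*Proof.* First we show that $W_N\to0$ Lebesgue-a.e., by Herman's argument. The lower right entry of $\mathcal A_N(b,y)$ is a polynomial in $e^{iy}$ with constant term $(1-ib)^N$. By subharmonicity, the mean of $\log\|\mathcal A_N\|$ is at least $N\lambda/2$. The map $y\mapsto\gamma y$ is ergodic, so by the Oseledets theorem, for a.e. $y$ all vectors outside one complex line grow exponentially. Now apply (4.2).

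Next define the seminorm
$$[F]^2=\sum_{m,n}|n|\,|\widehat F(m,n)|^2,$$
where $n$ is the frequency in $\theta$. Up to a constant factor, $[F]^2$ is the average over $y$ of the Dirichlet integral of the harmonic extension of $F(y,\cdot)$ to the disc. The Dirichlet integral is invariant under Möbius automorphisms.

The function $\mathcal L^NF(y,\cdot)$ is the mean of the $\gamma^N$ functions $F(y',\cdot)$ with $\gamma^Ny'\equiv y$, each composed with a Möbius automorphism. By convexity, $[\mathcal L^NF]\le[F]$. If equality holds, then for a.e. $y$ each of these composed functions differs from their mean by a constant. In that case
$$F-(\mathcal L^NF)\circ T^N\ \text{ depends only on }y. \tag{5.5}$$

Thus $[\Phi_j]$ is nondecreasing, and it has a finite limit $\ell$. By Rellich's theorem, a subsequence $\Phi_{j_i}$ converges in $L^2$ to some $\Phi$. For each $N$ we then have $\Phi_{j_i-N}\to\mathcal L^N\Phi$ in $L^2$, so $\sup_N\|\mathcal L^N\Phi\|_{H^1}<\infty$. Since $[F]^2\le\|F\|_2\|\partial_\theta F\|_2$, we also have $[\mathcal L^N\Phi]=\ell$ for all $N\ge0$.

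So (5.5) holds for $\Phi$, which gives
$$\partial_\theta\Phi=W_N\cdot(\partial_\theta\mathcal L^N\Phi)\circ T^N.$$
By (5.1) with $F=1$,
$$\int\frac{|\partial_\theta\Phi|^2}{W_N}=\|\partial_\theta\mathcal L^N\Phi\|_2^2\le C.$$
Since $W_N\to0$ a.e., Fatou's lemma gives $\partial_\theta\Phi=0$. Hence $\ell=0$, and every $\Phi_j$ depends only on $y$.

Finally, $\widehat{\Phi_0}(m)=\widehat{\Phi_j}(\gamma^jm)$ for all $j$. For $m\ne0$ the right side tends to $0$, by the $H^1$ bound. ∎

### Equidistribution of weighted curves

**Proposition 5.5.** *Let $G$ be smooth on $\mathbb T^2$ with $\int G=0$, and let $C_0,\varepsilon>0$. For all sufficiently large $N$ the following holds. Let $\Gamma,\rho:[0,2\pi]\to\mathbb R$ be $C_0$-Lipschitz, with $\rho\ge0$, $\rho(0)=\rho(2\pi)=0$ and*
$$\int_0^{2\pi}\rho(y)\,W_j(y,\Gamma(y))\,dy\le C_0\qquad(0\le j\le N). \tag{5.6}$$
*Then*
$$\Big|\int_0^{2\pi}\rho(y)\,\big(W_N\cdot G\circ T^N\big)(y,\Gamma(y))\,dy\Big|\le\varepsilon. \tag{5.7}$$

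*Proof.* Suppose that (5.7) fails along a sequence $N\to\infty$, for pairs $(\Gamma_N,\rho_N)$ satisfying the hypotheses. Put $r=q^{-N}/N$. Let $\psi_r\ge0$ be a smooth periodic function of mean $1$, supported in $[-r,r]+2\pi\mathbb Z$, with $|\psi_r'|\le Cr^{-2}$. Then
$$F_N(y,\theta)=\rho_N(y)\,\psi_r(\theta-\Gamma_N(y))$$
is Lipschitz on $\mathbb T^2$, and $\|F_N\|_{H^1}\le Cr^{-3/2}$.

If $|\theta-\Gamma_N(y)|\le r$ and $j\le N$, then $T^j(y,\theta)$ and $T^j(y,\Gamma_N(y))$ are within distance $q^{j-N}/N$. Since $q>1$, it follows that
$$W_j(y,\theta)=\big(1+O(1/N)\big)\,W_j(y,\Gamma_N(y)).$$
By (5.1) and (5.6), $\|\mathcal L^jF_N\|_1\le C$ for $j\le N$. For the same reasons, the integral in (5.7) equals
$$2\pi\int(\mathcal L^NF_N)\,G+O(1/N).$$

Since $\kappa^Nr^{-3/2}\to0$, Lemma 5.3 gives
$$\limsup_N\|\mathcal L^{N-j}F_N\|_{H^1}\le C$$
for each fixed $j$, with $C$ independent of $j$. Along a diagonal subsequence, $\mathcal L^{N-j}F_N\to\Phi_j$ in $L^2$ for every $j$. The limits satisfy the hypotheses of Lemma 5.4, so $\Phi_0$ is constant. Along this subsequence $\int(\mathcal L^NF_N)G\to0$, a contradiction. ∎

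## 6. Proof of Theorem 1

Put
$$g_n(k)=\log P_{b(k)}(\theta_n(k))-\lambda(k).$$
Then $\sum_{j<n}g_j=\log(w_n/w_1)-(n-1)\lambda$. Condition (H) implies $q_b^*\le q_b<\gamma$, so Lemma 4.1 and (4.4) apply near every point of $\mathcal R$. It therefore suffices to prove that $\frac1n\sum_{j<n}g_j\to0$ at $\mu$-a.e. point of $\mathcal R$.

Fix $k_0$ such that $b_*=b(k_0)$ satisfies (H). Take $I$, $q_1$ and $n_0$ from Lemma 4.1. On $I$ we have $|g_n|\le C$ and $|g_n'|\le C\gamma^n$.

Let $\varepsilon>0$, and choose $K\ge1$ with $(q_1/\gamma)^K\le\varepsilon$. In this section $C$ is independent of $\varepsilon$, $K$, $N$, $n$ and $Q$.

**Claim.** *There are $N\ge K$ and an open interval $U$ with $k_0\in U\subset I$ such that*
$$\Big|\int_Qg_{n+N}\,d\mu\Big|\le C\varepsilon\,\mu(Q) \tag{6.1}$$
*for all $n\ge n_0$ and all cells $Q\in\mathcal D_n$ with $\overline Q\subset U$.*

*Proof of the claim.* For now let $N\ge K$ be arbitrary, and let $Q\in\mathcal D_n$ with $\overline Q\subset I$. Parts (a), (c) and (d) of Lemma 4.1 give
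$$\mu^{(l)}(Q)\le\mu(Q)+C\gamma^{-l}\sup_Qw_l\le C\mu(Q)\qquad(l\ge n). \tag{6.2}$$

*Step 1: cutting off the ends.* Let $\chi$ be the continuous function on $\overline Q$ that vanishes at the endpoints, is linear on the first and last subcells of level $n+K$, and equals $1$ elsewhere. By Lemma 4.1(a) and (d), these two subcells have total mass at most $C(q_1/\gamma)^K\mu(Q)$. So replacing $g_{n+N}$ by $\chi g_{n+N}$ in (6.1) costs at most $C\varepsilon\mu(Q)$.

*Step 2: truncating the potential.* Put $l=n+N+K$. We have $|(\chi g_{n+N})'|\le C\gamma^{n+N}$. Integrate by parts and use Lemma 4.1(c), (2.5) and (6.2):
$$\Big|\int_Q\chi g_{n+N}\,d(\mu-\mu^{(l)})\Big|\le C\gamma^{n+N}\int_Q|\Delta_l|\,dk\le C\gamma^{-K}\mu^{(l)}(Q)\le C\varepsilon\mu(Q).$$

*Step 3: rescaling.* Let $y\mapsto k(y)$ be the increasing affine map of $[0,2\pi]$ onto $\overline Q$, so that $y_n(k(y))\equiv y$. With $k=k(y)$ put
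$$\Gamma(y)=\theta_n(k),\qquad \rho(y)=\chi(k)\,\frac{|Q|\,\sin^2k\;w_n(k)}{\pi^2\mu(Q)},\qquad G^b=(\log P_b-\lambda_b)\,W_K^b .$$
By (2.5) and (4.1), with $b=b(k(y))$,
$$\frac1{\mu(Q)}\int_Q\chi g_{n+N}\,d\mu^{(l)}=\int_0^{2\pi}\rho(y)\,\big(W_N^b\cdot G^b\circ T_b^N\big)(y,\Gamma(y))\,dy. \tag{6.3}$$

By Lemma 4.1(b), Lemma 4.1(d) and (6.2), there is a constant $C_1$ such that $\Gamma$ and $\rho$ are $C_1$-Lipschitz and
$$\int_0^{2\pi}\rho(y)\,W_j^{b(k(y))}(y,\Gamma(y))\,dy\le\frac{\mu^{(n+j)}(Q)}{\mu(Q)}\le C_1\qquad(j\ge0).$$
The constant $C_1$ depends on $K$, but not on $N$, $n$ or $Q$.

*Step 4: freezing $b$.* By Lemma 5.1, $\int G^{b_*}=0$. Fix $N\ge K$ so large that Proposition 5.5 applies with $b=b_*$, $G=G^{b_*}$ and $C_0=2C_1$.

Now choose $U$ so small that, for $k\in U$, the following hold everywhere on $\mathbb T^2$:
$$W_j^{b_*}\le2W_j^{b(k)}\qquad(0\le j\le N),$$
$$\big|W_N^{b(k)}\cdot G^{b(k)}\circ T_{b(k)}^N-W_N^{b_*}\cdot G^{b_*}\circ T_{b_*}^N\big|\le\varepsilon/C_1 .$$
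For $\overline Q\subset U$, the first bound gives (5.6) for $b_*$. The second, together with $\int\rho\,dy\le C_1$, shows that replacing $b$ by $b_*$ in (6.3) costs at most $\varepsilon$. By Proposition 5.5, (6.3) has modulus at most $2\varepsilon$. With Steps 1 and 2, this proves the claim. ∎

Fix a cell $Q_0$ of level at least $n_0$ with $\overline{Q_0}\subset U$. Normalize $\mu$ on $Q_0$, and write $\mathbb E_n$ for conditional expectation with respect to $\mathcal D_n$. For large $n$ decompose
$$g_{n+N}=\big(g_{n+N}-\mathbb E_{n+2N}g_{n+N}\big)+\big(\mathbb E_{n+2N}g_{n+N}-\mathbb E_ng_{n+N}\big)+\mathbb E_ng_{n+N}.$$
The first term has modulus at most $C\gamma^{-N}\le C\varepsilon$, by the bound on $g_{n+N}'$. The third has modulus at most $C\varepsilon$, by the claim. Along each residue class of $n$ modulo $2N$, the second terms form a bounded martingale difference sequence, so their averages tend to zero almost surely.

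The interval $U$ is a countable union of such cells $Q_0$. Hence
$$\limsup_{n\to\infty}\Big|\frac1n\sum_{j<n}g_j\Big|\le C\varepsilon\qquad\mu\text{-a.e. on }U.$$

Since $\varepsilon$ was arbitrary, for each integer $i\ge1$ every point of $\mathcal R$ has a neighbourhood on which this upper limit is at most $1/i$, $\mu$-a.e. Countably many such neighbourhoods cover $\mathcal R$. Letting $i\to\infty$, we obtain $\frac1n\log w_n\to\lambda$ at $\mu$-a.e. point of $\mathcal R$. By (4.4), the local dimension there is $1-\lambda/\log\gamma=d(E)$. ∎

## References

[AB] A. Avila, J. Bochi, *A formula with some applications to the theory of Lyapunov exponents*, Israel J. Math. 131 (2002).

[CMW1] S. L. Carvalho, D. H. U. Marchetti, W. F. Wreszinski, *Sparse block-Jacobi matrices with arbitrarily accurate Hausdorff dimension*, J. Math. Anal. Appl. 368 (2010). Preprint version: *Sparse block-Jacobi matrices with exact Hausdorff dimension*, arXiv:0908.0560.

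[CMW2] S. L. Carvalho, D. H. U. Marchetti, W. F. Wreszinski, *On the uniform distribution of the Prüfer angles and its implication to a sharp spectral transition of Jacobi matrices with randomly sparse perturbations*, arXiv:1006.2849.

[H] M. Herman, *Une méthode pour minorer les exposants de Lyapounov et quelques exemples montrant le caractère local d'un théorème d'Arnold et de Moser sur le tore de dimension 2*, Comment. Math. Helv. 58 (1983).

[JL] S. Jitomirskaya, Y. Last, *Power-law subordinacy and singular spectra I. Half-line operators*, Acta Math. 183 (1999).

[K] B. Kalinin, *Livšic theorem for matrix cocycles*, Ann. of Math. 173 (2011); arXiv:0808.0350.

[KLS] A. Kiselev, Y. Last, B. Simon, *Modified Prüfer and EFGP transforms and the spectral analysis of one-dimensional Schrödinger operators*, Comm. Math. Phys. 194 (1998).

[KP] S. Khan, D. B. Pearson, *Subordinacy and spectral theory for infinite matrices*, Helv. Phys. Acta 65 (1992).

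[KR] D. Krutikov, C. Remling, *Schrödinger operators with sparse potentials: asymptotics of the Fourier transform of the spectral measure*, Comm. Math. Phys. 223 (2001).

[LS] Y. Last, B. Simon, *Eigenfunctions, transfer matrices, and absolutely continuous spectrum of one-dimensional Schrödinger operators*, Invent. Math. 135 (1999).

[MWGA] D. H. U. Marchetti, W. F. Wreszinski, L. F. Guidi, R. M. Angelo, *Spectral transition in a sparse model and a class of nonlinear dynamical systems*, Nonlinearity 20 (2007), 765–787.

[P] J. Peyrière, *Étude de quelques propriétés des produits de Riesz*, Ann. Inst. Fourier 25 (1975).

[R] D. Ruelle, *Ergodic theory of differentiable dynamical systems*, Publ. Math. IHÉS 50 (1979).

[Si] B. Simon, *Spectral analysis of rank one perturbations and applications*, CRM Proc. Lecture Notes 8 (1995).

[Sz] G. Szegő, *Orthogonal Polynomials*, 4th ed., AMS, 1975.

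[T1] M. Tsujii, *Fat solenoidal attractors*, Nonlinearity 14 (2001).

[T2] M. Tsujii, *Decay of correlations in suspension semi-flows of angle-multiplying maps*, Ergodic Theory Dynam. Systems 28 (2008); arXiv:math/0511338.

[Z] A. Zlatoš, *Sparse potentials with fractional Hausdorff dimension*, J. Funct. Anal. 207 (2004), 216–252; arXiv:math-ph/0210054.
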